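\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits_{\rm WP}^g}
\newcommand{\nsys}{\ell^{\rm ns}_{\rm sys}}
\DeclareMathOperator{\arccosh}{arccosh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Collars and non-simple systoles]{Collars of pairs of pants and non-simple systoles on random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Shen, Wu and Xue proved that the shortest non-simple closed geodesic on a Weil-Petersson random surface of genus $g$ has length $\log g-\log\log g$, up to an error that is bounded in probability. We give a short proof of their theorem. The second moment method is applied only to pairs of pants that have a wide collar. These never meet each other, so no intersecting configurations have to be classified or counted.
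\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lengths of short closed geodesics are among the most basic invariants of a hyperbolic surface. Let $X$ be a closed hyperbolic surface of genus $g\geq2$. Closed geodesics on $X$ will always be primitive and unoriented. The \emph{non-simple systole} of $X$ is
\[
\nsys(X)=\min\{\ell(\alpha);\ \alpha \text{ is a closed geodesic in $X$ that crosses itself}\}.
\]
This minimum is attained by a figure-eight geodesic \cite[Theorem 4.2.4]{Buser10}, and it lies between $2\arccosh 3$ and a universal multiple of $\log g$ (see \cite{Buser10} and \cite[Lemma 5.2]{Tor23}). Following Mirzakhani \cite{Mirz13}, we draw $X$ from the moduli space $\M_g$ according to the Weil-Petersson probability measure $\Prob$. The aim of this note is a short proof of the main theorem of He, Shen, Wu and Xue \cite{HSWX}.

\begin{theorem}\label{mt-1}
If $\omega(g)\to+\infty$ as $g\to\infty$, then
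\[
\lim_{g\to\infty}\Prob\left(X\in\M_g;\ |\nsys(X)-(\log g-\log\log g)|<\omega(g)\right)=1.
\]
\end{theorem}

\begin{rem*}
The statement in \cite{HSWX} also asks that $\omega(g)=o(\log\log g)$. The two forms are equivalent, because the event grows with $\omega$. For the same reason we may, and do, assume throughout that $0<\omega(g)\leq\log\log g$ for large $g$. The earlier work of Nie, Wu and Xue \cite[Theorem 4]{NWX23} had placed $\nsys$ between $(1-\epsilon)\log g$ and $2\log g$ with probability tending to one.
\end{rem*}

The second theorem of \cite{HSWX}, on the expected value, follows at once.

\begin{theorem}\label{mt-2}
As $g\to\infty$, we have $\E[\nsys]/\log g\to1$.
\end{theorem}

\begin{proof}
The random variables $\nsys/\log g$ are uniformly bounded, by the deterministic bound quoted above. They tend to $1$ in probability by Theorem \ref{mt-1}.
\end{proof}

\begin{rem*}
\begin{enumerate}
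\item The upper bound in \cite{HSWX} comes from a second moment estimate for pairs of pants, and most of the work goes into those that overlap. Overlapping pairs are sorted by the subsurface they fill. Large subsurfaces are treated with counting theorems for closed and filling geodesics, such as that of \cite{WX22}. The subsurfaces $S_{0,4}$ and $S_{1,2}$ need a case analysis and the McShane-Mirzakhani identity. None of these steps occurs below.
\item Huang \cite{Huang26} has recently obtained much finer results, among them a Poisson limit for the lengths of figure-eights and a Gumbel law for $\nsys$. They imply Theorem \ref{mt-1}. That proof also estimates overlapping pairs of pants through the subsurfaces they fill. We do not address the limit law here.
\end{enumerate}
\end{rem*}

For other length statistics in this model, see \cite{Mirz13,MP19} on the systole, \cite{Mirz13,NWX23,PWX22} on the separating systole, and \cite{MT22} on tangles.

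\medskip
\noindent\textbf{Strategy on the proof of Theorem \ref{mt-1}.}
Every expectation that we need comes from one estimate, Proposition \ref{p-count}, which counts subsurfaces made of one or two pairs of pants. The lower bound on $\nsys$ is a first moment argument, as in \cite{HSWX}.

For the upper bound, put $L=\log g-\log\log g+\omega(g)-5$. We call an embedded pair of pants \emph{admissible} if its cuff lengths $x,y,z$ satisfy
\[
L/3<x<L/2,\qquad L<x+y<L+1,\qquad L-1<z<L.
\]
It then contains a figure-eight of length less than $L+5$. The expected number $\lambda$ of admissible pants is of order $e^{\omega(g)}$, and the expected number of ordered disjoint pairs of them is at most $(1+o(1))\lambda^2$. We keep only those admissible pants that have an outer collar of width greater than $L/3+3$, and make two observations.
\begin{enumerate}
\item \emph{A pair of pants that we keep meets no other admissible one} (Lemma \ref{l-wide}). The other one has two cuffs of length at most $2L/3+1$, and they lie close together. The collar traps first one of them and then the other, which forces the two pairs of pants to coincide.
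\item \emph{We discard almost nothing} (Proposition \ref{p-narrow}). A narrower collar gives a subsurface of Euler characteristic $-2$ with boundary length at most $10L/3+O(1)$. Up to powers of $L$, the expected number of these is at most $e^{5L/3}/g^2\leq g^{-1/3}$.
\end{enumerate}
So the first moment is essentially unchanged, while the second moment involves only disjoint pairs. The Cauchy-Schwarz inequality finishes the proof.

Several of the ingredients come from earlier work. The moment method for Weil-Petersson surfaces is that of \cite{MP19,NWX23}, and applying it to pairs of pants in this problem is due to \cite{HSWX}. Counting only objects that interact with the others in a controlled way appears in \cite{NWX23}, and Huang \cite{Huang26} passes to pairs of pants that meet no other. Growing a collar until it produces a pair of pants is classical \cite[Chapter 5]{Buser10}. Wide collars on random surfaces were obtained in \cite[Theorem 2]{NWX23} and \cite{MT22}. What we add is the choice of admissible shapes together with Lemma \ref{l-wide}, which lets a collar take the place of all overlap estimates.

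\medskip
\noindent\textbf{Notations.}
We write $f\prec h$ if $f\leq Ch$ for a constant $C$ independent of $g$ and of all lengths, and $f\asymp h$ if $f\prec h\prec f$. The symbols $o(1)$ and $\sim$ refer to $g\to\infty$. The genus $g$ is always assumed to be large.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{s-pre} states the results we quote and derives the counting estimate. Sections \ref{s-low} and \ref{s-upp} prove the lower and upper bounds in Theorem \ref{mt-1}.

\section{Preliminaries}\label{s-pre}

\subsection{Moduli space and Mirzakhani's integration formula}
Let $S_{h,n}$ be the compact oriented surface of genus $h$ with $n$ boundary circles. For $2h-2+n\geq1$, let $V_{h,n}(x_1,\dots,x_n)$ be the Weil-Petersson volume of the moduli space of hyperbolic structures on $S_{h,n}$ with geodesic boundary of lengths $x_1,\dots,x_n$. It is a polynomial in the $x_i^2$, and $V_{0,3}\equiv1$ \cite{Mirz07}. We put $V_{h,n}=V_{h,n}(0,\dots,0)$ and $V_g=V_{g,0}$. Expectation with respect to $\Prob$ is denoted by $\E$.

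Let $\Gamma=(\gamma_1,\dots,\gamma_k)$ be an ordered tuple of disjoint, non-contractible, pairwise non-isotopic simple closed curves on $S_{g,0}$. Write $\mathcal O_\Gamma$ for its mapping class group orbit. For $x\in\R_{>0}^k$, let $V_g(\Gamma,x)$ be the product of the volumes of the pieces obtained by cutting along $\Gamma$, where both sides of $\gamma_i$ have length $x_i$.

\begin{theorem}[{\cite[Theorem 7.1]{Mirz07}; see \cite[Theorem 4.1]{Wright20}}]\label{t-int}
There is a constant $C_\Gamma\in(0,1]$ such that, for every Borel set $D\subset\R_{>0}^k$,
\[
\E\left[\#\{\Gamma'\in\mathcal O_\Gamma;\ \ell_X(\Gamma')\in D\}\right]
=\frac{C_\Gamma}{V_g}\int_D V_g(\Gamma,x)\,x_1\cdots x_k\,dx,
\]
where $\ell_X(\Gamma')$ is the vector of geodesic lengths. If $g\geq3$ and $\Gamma$ cuts the surface into $S_{0,3}$ and $S_{g-2,3}$, then $C_\Gamma=1$.
\end{theorem}

\subsection{Weil-Petersson volumes}
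We quote two estimates.

\begin{theorem}[{\cite[Proposition 3.1]{MP19}, in the form of \cite[Lemma 22]{NWX23}}]\label{t-sinh}
For $h,n\geq1$ and a constant $c(n)$ depending only on $n$,
\[
\left(1-c(n)\frac{\sum_i x_i^2}{h}\right)\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2}
\leq\frac{V_{h,n}(x_1,\dots,x_n)}{V_{h,n}}
\leq\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2}.
\]
\end{theorem}

For $h=0$ we need only the upper bound, and only up to a factor depending on $n$. This is clear, since $V_{0,n}(x_1,\dots,x_n)$ is a polynomial.

\begin{theorem}[{\cite[Theorem 1.2]{MZ15}}]\label{t-MZ}
There is a universal constant $C_0>0$ such that, for each fixed $n\geq0$ and $h\to\infty$,
\[
V_{h,n}=C_0\,\frac{(2h-3+n)!\,(4\pi^2)^{2h-3+n}}{\sqrt h}\left(1+O_n\left(\frac1h\right)\right).
\]
\end{theorem}

The following consequence is well known (compare \cite{Mirz13,NWX23}). We include its proof.

\begin{lemma}\label{l-vol}
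Fix $m\geq1$ and put $r=2g-2-m$.
\begin{enumerate}
\item If $n$ is fixed and $2h-2+n=r$, then $V_{h,n}/V_g\sim(8\pi^2g)^{-m}$.
\item If $q\geq2$ and $n_1,\dots,n_q$ are fixed, then
\[
\frac1{V_g}\sum V_{h_1,n_1}\cdots V_{h_q,n_q}\prec g^{-m-1}.
\]
The sum is over all $h_1,\dots,h_q\geq0$ for which the numbers $2h_j-2+n_j$ are positive and add up to $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq1$ let $v_s=(s-1)!\,(4\pi^2)^{s-1}/\sqrt s$. By Theorem \ref{t-MZ}, the ratio $V_{h,n}/v_{2h-2+n}$ tends to $\sqrt2\,C_0$ for each fixed $n$, and in particular it is bounded in $h$. Since $v_r/v_{2g-2}\sim(8\pi^2g)^{-m}$, this gives (1). Next, for $t\geq2$,
\[
\sum_{s=1}^{t-1}\frac{v_sv_{t-s}}{v_t}\leq\frac1{t-1}\sum_{s=1}^{t-1}\binom{t-2}{s-1}^{-1}\leq\frac3{t-1}.
\]
By induction on $q\geq2$, the sum of $v_{r_1}\cdots v_{r_q}$ over positive integers with $r_1+\dots+r_q=r$ is at most $3^{q-1}v_r/(r-1)$. This gives (2).
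\end{proof}

\subsection{Figure-eight closed geodesics}
A \emph{pair of pants} in $X$ is a three-holed sphere with geodesic boundary whose interior is embedded in $X$. Its boundary geodesics are its \emph{cuffs}. Either the cuffs are distinct in $X$, and we call the pair of pants \emph{embedded}, or two of them coincide and it closes up to a one-holed torus. The only simple closed geodesics in a pair of pants are its cuffs.

The three \emph{seams}, which are the common perpendiculars of the cuffs, cut a pair of pants into two convex right-angled hexagons. Let the cuff lengths be $x,y,z$. The length $s$ of the seam between the first two cuffs is given by the hexagon formula \cite[Theorem 2.4.1]{Buser10}:
\begin{equation}\label{e-seam}
\cosh s=\frac{\cosh\frac z2+\cosh\frac x2\cosh\frac y2}{\sinh\frac x2\sinh\frac y2}.
\end{equation}

A \emph{figure-eight} is a closed geodesic with exactly one self-crossing. Every figure-eight lies in a pair of pants and winds around two of its cuffs. Conversely, any two cuffs of a pair of pants determine a figure-eight $\alpha$. If these two cuffs have lengths $x,y$ and the third has length $z$, then by \cite[(4.2.3)]{Buser10},
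\[
\cosh\tfrac{\ell(\alpha)}2=\cosh\tfrac z2+2\cosh\tfrac x2\cosh\tfrac y2
=\cosh\tfrac z2+\cosh\tfrac{x+y}2+\cosh\tfrac{x-y}2.
\]
As $2\log6<4$, it follows that
\begin{equation}\label{e-eight}
\max\{x+y,z\}\leq\ell(\alpha)\leq\max\{x+y,z\}+4.
\end{equation}

\subsection{A counting result on small subsurfaces}
A \emph{pattern} is a compact oriented surface $\Sigma$ with non-empty boundary, possibly disconnected, that is built from $m\in\{1,2\}$ three-holed spheres by gluing some boundary circles in pairs. We number its boundary curves $1,\dots,n$ and its gluing curves $n+1,\dots,k$, so that $n+2(k-n)=3m$. There are finitely many patterns.

A \emph{copy} of $\Sigma$ in $X$ is a $k$-tuple of pairwise disjoint simple closed geodesics which is the image of the numbered curves under an orientation-preserving embedding $\Sigma\to X$. For a Borel set $D\subset\R_{>0}^k$, let $N_\Sigma(X,D)$ be the number of copies with length vector in $D$, and put
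\[
\mu_\Sigma(D)=\frac1{(8\pi^2g)^m}\int_D\ \prod_{i\leq n}2\sinh\frac{x_i}2\ \prod_{i>n}x_i\ dx.
\]

\begin{proposition}\label{p-count}
For every pattern $\Sigma$ we have, uniformly in $D$,
\[
\E[N_\Sigma(X,D)]\leq(1+o(1))\,\mu_\Sigma(D).
\]
If $\Sigma=S_{0,3}$ and $D\subset(0,\log g]^3$, then $\E[N_\Sigma(X,D)]=(1+o(1))\,\mu_\Sigma(D)$.
\end{proposition}

\begin{proof}
The complement of a copy has components $S_{h_1,n_1},\dots,S_{h_q,n_q}$, where $1\leq q\leq n$. Their Euler characteristics are negative and add up to $-(2g-2-m)$. By the classification of surfaces, the mapping class group orbit of the copy is determined by the partition of the $n$ boundary curves among these components and by the genera $h_j$.

We apply Theorem \ref{t-int} to one orbit, using $C_\Gamma\leq1$, $V_{0,3}\equiv1$ and the upper bound in Theorem \ref{t-sinh}. The orbit contributes at most
\[
\frac{V_{h_1,n_1}\cdots V_{h_q,n_q}}{V_g}\,(8\pi^2g)^m\,\mu_\Sigma(D),
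\]
with an extra bounded factor if some $h_j=0$. There is one orbit with $q=1$. Its genus is large, and by Lemma \ref{l-vol}(1) it contributes at most $(1+o(1))\mu_\Sigma(D)$. The number of partitions is bounded, so by Lemma \ref{l-vol}(2) all orbits with $q\geq2$ together contribute $O(1/g)\,\mu_\Sigma(D)$.

Under the hypotheses of the last statement, the orbit with $q=1$ has $C_\Gamma=1$, and the two bounds in Theorem \ref{t-sinh} agree on $D$ up to a factor $1+O((\log g)^2/g)$. Hence this orbit alone contributes $(1+o(1))\mu_\Sigma(D)$.
\end{proof}

\section{Lower bound}\label{s-low}

\begin{theorem}\label{t-low}
With $\omega$ as in Theorem \ref{mt-1},
\[
\lim_{g\to\infty}\Prob\left(X\in\M_g;\ \nsys(X)>\log g-\log\log g-\omega(g)\right)=1.
\]
\end{theorem}

\begin{proof}
Put $L=\log g-\log\log g-\omega(g)$. If $\nsys(X)\leq L$, then $X$ contains a figure-eight of length at most $L$. By \eqref{e-eight}, the cuff lengths of its pair of pants satisfy $x+y\leq L$ and $z\leq L$.

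If this pair of pants is embedded, it gives a copy of $S_{0,3}$. By Proposition \ref{p-count}, the expected number of such copies is
\[
\prec\frac1g\int_{x+y\leq L,\ z\leq L}e^{(x+y+z)/2}\,dx\,dy\,dz\leq\frac{4Le^L}g.
\]
Otherwise it gives a copy of the pattern $S_{1,1}$ in which both curves have length at most $L$. The expected number of these is
\[
\prec\frac1g\int_0^L\!\!\int_0^Le^{x_1/2}x_2\,dx_1\,dx_2\leq\frac{L^2e^{L/2}}g\prec\frac{Le^L}g.
\]
Markov's inequality now yields $\Prob(\nsys\leq L)\prec Le^L/g\leq e^{-\omega(g)}\to0$.
\end{proof}

\section{Upper bound}\label{s-upp}

\begin{theorem}\label{t-upp}
With $\omega$ as in Theorem \ref{mt-1},
\[
\lim_{g\to\infty}\Prob\left(X\in\M_g;\ \nsys(X)<\log g-\log\log g+\omega(g)\right)=1.
\]
\end{theorem}

In this section
\[
L=\log g-\log\log g+\omega(g)-5.
\]
Thus $L\sim\log g$, and $12\leq L\leq\log g$ for large $g$.

\begin{definition}
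An embedded pair of pants in $X$ is \emph{admissible} if its cuff lengths, in some order, form a point of
\[
D_L=\left\{(x,y,z);\ L/3<x<L/2,\ \ L<x+y<L+1,\ \ L-1<z<L\right\}.
\]
\end{definition}

On $D_L$ we have
\begin{equation}\label{e-shape}
L/3<x<y<2L/3+1<z<x+y,\qquad |x+y+z-2L|<1.
\end{equation}
In particular the order of the cuffs is unique. By \eqref{e-eight}, an admissible pair of pants contains a figure-eight of length less than $L+5$. So it is enough to show that one exists with probability tending to one.

Let $P\subset X$ be an embedded pair of pants, and push $\partial P$ away from $P$ at unit speed along the perpendicular geodesics. The \emph{collar width} $w(P)$ is the supremum of those $w$ for which the resulting map $\partial P\times[0,w]\to X$ is injective. It is finite because $X$ has finite area. We use the two standard properties of a maximal collar (see \cite[Chapter 5]{Buser10}).
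\begin{itemize}
\item[(C1)] For $w<w(P)$, the closed $w$-neighborhood of $P$ consists of $P$ and three disjoint annuli. It deformation retracts onto $P$.
\item[(C2)] At $w=w(P)$, the outer boundary of these annuli touches itself. Two perpendiculars ending at a point of contact form a simple geodesic arc of length $2w(P)$, which meets $P$ exactly at its two endpoints.
\end{itemize}

We consider three random variables:
\begin{align*}
N(X,L)&=\#\{P;\ P\text{ is admissible}\},\\
N^\star(X,L)&=\#\{P;\ P\text{ is admissible and }w(P)>L/3+3\},\\
B(X,L)&=\#\{(P,P');\ P,P'\text{ are admissible and }P\cap P'=\emptyset\}.
\end{align*}

\subsection{Estimates of \texorpdfstring{$\E[N(X,L)]$ and $\E[B(X,L)]$}{E[N] and E[B]}}
Put $\lambda=\mu_{S_{0,3}}(D_L)$.

\begin{proposition}\label{p-moments}
We have $\lambda\asymp e^{\omega(g)}$, and
\[
\E[N(X,L)]=(1+o(1))\lambda,\qquad \E[B(X,L)]\leq(1+o(1))\lambda^2.
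\]
\end{proposition}

\begin{proof}
The set $D_L$ has Lebesgue measure $L/6$, and on it $\sinh\frac x2\sinh\frac y2\sinh\frac z2\asymp e^L$ by \eqref{e-shape}. Hence $\lambda\asymp Le^L/g\asymp e^{\omega(g)}$. Now $N(X,L)$ counts the copies of $S_{0,3}$ with lengths in $D_L$, and $B(X,L)$ counts the copies of $S_{0,3}\sqcup S_{0,3}$ with lengths in $D_L\times D_L$. Since $\mu_{S_{0,3}\sqcup S_{0,3}}(D_L\times D_L)=\lambda^2$, both estimates follow from Proposition \ref{p-count}.
\end{proof}

\subsection{Pairs of pants with a wide collar}
The next lemma is deterministic.

\begin{lemma}\label{l-wide}
Let $P$ and $P'$ be admissible, with $w(P)>L/3+3$. If $P\cap P'\neq\emptyset$, then $P=P'$.
\end{lemma}

\begin{proof}
Let $U$ be the closed $(L/3+3)$-neighborhood of $P$. By (C1), every loop in $U$ can be homotoped into $P$. A closed geodesic that can be homotoped into $P$ lies in $P$, because $\partial P$ is geodesic. Therefore
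\begin{equation}\label{e-trap}
\text{a simple closed geodesic homotopic to a loop in $U$ is a cuff of $P$.}
\end{equation}

Let $a,b,c$ be the cuffs of $P'$, of lengths $x<y<z$. By \eqref{e-shape} we have $z<x+y$, so $\cosh\frac z2\leq2\cosh\frac x2\cosh\frac y2$. The same holds after any permutation of $x,y,z$. Hence, by \eqref{e-seam}, the length $s$ of each seam of $P'$ satisfies
\[
\cosh s\leq3\coth^2(L/6)\leq3\coth^22<\cosh2.
\]
So all three seams of $P'$ are shorter than $2$.

We claim that $a$ or $b$ comes within distance $2$ of $P$. Some cuff of $P$ meets $P'$. Otherwise the connected set $P'$ would lie in the interior of $P$, which contains no simple closed geodesic. This cuff meets one of the two hexagons of $P'$. In the hyperbolic plane, a complete geodesic that meets a convex hexagon meets at least two of its closed sides. Only one side of our hexagon lies on $c$, so the cuff meets $a$, $b$ or a seam. Every seam has an endpoint on $a\cup b$, and the claim follows.

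Both $a$ and $b$ are shorter than $2L/3+1$. If either of them comes within distance $2$ of $P$, then all of its points lie within distance $2+\frac12(2L/3+1)<L/3+3$ of $P$, and by \eqref{e-trap} it is a cuff of $P$. By the claim, this applies to one of $a$ and $b$. The seam $\sigma$ between them then brings the other within distance $2$ of $P$, so it too is a cuff of $P$.

Finally, $c$ is homotopic to a loop in $a\cup\sigma\cup b\subset U$, so $c$ is a cuff of $P$ as well. Thus $\partial P'=\partial P$. Two different pairs of pants with the same boundary would form a closed surface of genus $2$. As $g\geq3$, we conclude that $P'=P$.
\end{proof}

\subsection{Estimates of \texorpdfstring{$\E[N(X,L)-N^\star(X,L)]$}{E[N-N*]}}

\begin{proposition}\label{p-narrow}
We have $\E[N(X,L)-N^\star(X,L)]\prec(\log g)^6g^{-1/3}$.
\end{proposition}

\begin{proof}
Let $P$ be admissible with $w(P)\leq L/3+3$. Let $\eta$ be the arc given by (C2), and let $\Gamma$ be the union of the one or two cuffs of $P$ that contain its endpoints. A thin regular neighborhood of $\Gamma\cup\eta$ in $X\setminus\operatorname{int}P$ is a three-holed sphere. Its boundary curves other than $\Gamma$ are homotopic to loops that together run once along $\Gamma$ and twice along $\eta$. These loops are not contractible. If $\Gamma$ consists of two cuffs, this is because distinct closed geodesics are not homotopic. If $\Gamma$ is one cuff, it is because the hyperbolic plane contains no geodesic bigon.

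Replacing these curves by geodesics, we obtain a pair of pants $Q\subset X\setminus\operatorname{int}P$ attached to $P$ along $\Gamma$. Its remaining cuffs have total length at most $\ell(\Gamma)+2\ell(\eta)$. They may coincide with each other or with further cuffs of $P$. In every case $P\cup Q$ is a subsurface with non-empty boundary, since $g\geq3$, and it gives a copy of a pattern with $m=2$. Each of its boundary curves is a cuff of $P$ or of $Q$ that does not lie in $\Gamma$. Hence $\ell(\partial(P\cup Q))$ is at most
\[
\ell(\partial P)+2\ell(\eta)\leq 2L+1+4(L/3+3)=10L/3+13=:T,
\]
and each cuff of $P$ or $Q$ has length at most $T$ as well.

Each copy arises from at most two choices of $P$. Therefore
\[
N(X,L)-N^\star(X,L)\leq2\sum_\Sigma N_\Sigma\big(X,\{x\in(0,T]^k;\ x_1+\dots+x_n\leq T\}\big),
\]
where $\Sigma$ runs over the finitely many patterns with $m=2$. On this set of lengths, the integrand defining $\mu_\Sigma$ is at most $e^{T/2}T^{k-n}$. Since $k+(k-n)=6$ and $L\leq\log g$, Proposition \ref{p-count} gives
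\[
\E[N(X,L)-N^\star(X,L)]\prec\frac{T^6e^{T/2}}{g^2}\prec\frac{L^6e^{5L/3}}{g^2}\leq\frac{(\log g)^6}{g^{1/3}}.\qedhere
\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t-upp}]
By Propositions \ref{p-moments} and \ref{p-narrow}, we have $\lambda\to\infty$ and
\[
\E[N^\star(X,L)]=(1+o(1))\lambda.
\]
By Lemma \ref{l-wide}, any two different pairs of pants counted by $N^\star(X,L)$ are disjoint. Hence $N^\star(X,L)^2\leq N(X,L)+B(X,L)$ for every $X$. The Cauchy-Schwarz inequality and Proposition \ref{p-moments} give
\[
\Prob\left(N^\star(X,L)>0\right)\geq\frac{\E[N^\star(X,L)]^2}{\E[N^\star(X,L)^2]}\geq(1-o(1))\frac{\lambda^2}{\lambda+\lambda^2}\longrightarrow1.
\]
On this event $X$ contains an admissible pair of pants, and so
\[
\nsys(X)<L+5=\log g-\log\log g+\omega(g).\qedhere
\]
\end{proof}

Theorems \ref{t-low} and \ref{t-upp} together prove Theorem \ref{mt-1}.

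\begin{thebibliography}{99}

\bibitem{Buser10}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Modern Birkh\"auser Classics, Birkh\"auser, Boston, 2010. Reprint of the 1992 edition.

\bibitem{HSWX}
Y.~He, Y.~Shen, Y.~Wu and Y.~Xue, \emph{Non-simple systoles on random hyperbolic surfaces for large genus}, arXiv:2308.16447.

\bibitem{Huang26}
G.~Huang, \emph{The shortest figure-eight geodesics on random hyperbolic surfaces}, arXiv:2611.28633.

\bibitem{Mirz07}
M.~Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem{Mirz13}
M.~Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), 267--300.

\bibitem{MP19}
M.~Mirzakhani and B.~Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

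\bibitem{MZ15}
M.~Mirzakhani and P.~Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. \textbf{25} (2015), 1258--1289.

\bibitem{MT22}
L.~Monk and J.~Thomas, \emph{The tangle-free hypothesis on random hyperbolic surfaces}, Int. Math. Res. Not. IMRN (2022), 18154--18185.

\bibitem{NWX23}
X.~Nie, Y.~Wu and Y.~Xue, \emph{Large genus asymptotics for lengths of separating closed geodesics on random surfaces}, J. Topol. \textbf{16} (2023), 106--175.

\bibitem{PWX22}
H.~Parlier, Y.~Wu and Y.~Xue, \emph{The simple separating systole for hyperbolic surfaces of large genus}, J. Inst. Math. Jussieu \textbf{21} (2022), 2205--2214.

\bibitem{Tor23}
T.~Torkaman, \emph{Intersection number, length, and systole on compact hyperbolic surfaces}, preprint, 2023.

\bibitem{Wright20}
A.~Wright, \emph{A tour through Mirzakhani's work on moduli spaces of Riemann surfaces}, Bull. Amer. Math. Soc. \textbf{57} (2020), 359--408.

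\bibitem{WX22}
Y.~Wu and Y.~Xue, \emph{Random hyperbolic surfaces of large genus have first eigenvalues greater than $\frac3{16}-\epsilon$}, Geom. Funct. Anal. \textbf{32} (2022), 340--410.

\end{thebibliography}

\end{document}
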